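\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\fS{\mathfrak{S}}
\def\fg{\mathfrak{g}}
\def\ve{\varepsilon}
\def\ii{\mathrm{i}}

\begin{document}

\title[Parabolic systems on Lipschitz domains]{Parabolic systems and equations with time-measurable coefficients on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a half space, parabolic systems whose coefficients are measurable functions of time have a complete weighted $L_p$-theory. We prove that on a cube of dimension at least three the energy estimate is the only one of these estimates that holds for all real symmetric systems. Solutions with smooth data can concentrate at a corner, at almost the largest rate that the energy permits. We also prove that the $L_2$ theorem of Dahlberg and Fabes--Salsa fails on Lipschitz cylinders for the single equation $u_t=\sum a_i(t)D_{ii}u$ in every dimension $d\ge2$, and that no finite exponent can replace $2$ in all dimensions.
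\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zero Dirichlet problem for the parabolic system
\begin{equation}\label{sys}
u_t=\sum_{i,j=1}^dA^{ij}(t)D_{ij}u+f
\end{equation}
in $\bR\times\cO$, where $\cO\subset\bR^d$ is a Lipschitz domain. The $d_1\times d_1$ matrices $A^{ij}$ are measurable in $t$ and independent of $x$. With $\rho(x)=\operatorname{dist}(x,\partial\cO)$, we measure the boundary behavior of solutions in the norms
\[
\|u\|_{p,\theta}=\Big(\int_\bR\int_\cO|u|^p\rho^{\theta-d}\,dx\,dt\Big)^{1/p},
\]
and we ask for which $p$ and $\theta$ one has
\begin{equation}\label{est}
\|\rho^{-1}u\|_{p,\theta}\le N\|\rho f\|_{p,\theta}.
\end{equation}
This inequality is the core of the theory in Krylov's weighted Sobolev spaces \cite{Kr}. The bounds for $Du$, $\rho D^2u$ and $\rho u_t$ follow from it by interior estimates, and coefficients depending on $x$ are treated by perturbation.

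When the boundary is flat, irregularity in time costs nothing. Krylov \cite{Kr} proved \eqref{est} for the heat equation on a half space in the optimal range
\begin{equation}\label{range}
1<p<\infty,\qquad d-1<\theta<d-1+p.
\end{equation}
The same range holds for single equations with time-measurable coefficients, on half spaces and on $C^1$ domains \cite{KK,KN1,DK}. D.~Kim, K.-H.~Kim and K.~Lee \cite{KKL} obtained it for all Legendre--Hadamard systems on a half space. Their paper, which names non-smooth domains as one of the reasons for using weights, is our starting point.

We recall what is known on such domains. For constant real symmetric coefficients, the Rellich identity gives regularity beyond the energy estimate, by an amount that depends neither on the ellipticity ratio nor on the Lipschitz constant. Harmonic and caloric measures have square integrable densities \cite{Da,FS}, and there is an $L_2$-theory of boundary value problems in Lipschitz cylinders \cite{Br,Sh1}. For symmetric elliptic systems, weighted $L_2$-estimates hold in the whole range $d-1<\theta<d+1$ \cite{Sh3}, and in three dimensions resolvent estimates hold in every $L_p$ \cite{Sh2}.

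For single equations with time-measurable coefficients, K.-H.~Kim \cite{Kim} proved \eqref{est} for $p\ge2$ and $\theta$ near $d-2+p$ on bounded domains admitting Hardy's inequality. Cones and wedges are treated in \cite{KN2,KLS}, and convex domains in \cite{Seo}. By a theorem of Auscher, Egert and Nystr\"om \cite{AEN}, applied after flattening the boundary, parabolic measure is an $A_\infty$ weight. The Dirichlet problem is therefore solvable in $L_p$ for some $p<\infty$ depending on the equation and the domain. The recent preprint \cite{X} shows that the global $L_2$ Dirichlet estimate can fail for symmetric coefficients depending on both $t$ and $x$. Interior blow-up for systems with such dependence is also known; see \cite{Mo}. These examples do not decide whether the classical Lipschitz theory extends to \eqref{sys}, whose solutions are regular in the interior and near flat boundaries.

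We show that it does not.
\begin{itemize}
\item On a cube of dimension $d\ge3$, \eqref{est} holds for all real symmetric systems if and only if $(p,\theta)=(2,d)$.
\item Solutions of such systems with smooth data can blow up at a convex corner, already in the plane. The rate is arbitrarily close to the one allowed by the energy inequality.
\item For the single equation $u_t=\sum a_i(t)D_{ii}u$ on a Lipschitz cylinder, the $L_2$ Dirichlet problem can fail in every dimension $d\ge2$. The $L_p$ problem can fail whenever $2\le p\le c\log d$.
\end{itemize}

The two constructions are different. For systems we regard $A^{ij}(t)$ as a control. A large coefficient in front of $|\operatorname{curl}u|^2$ projects $u$ onto gradient fields. Slowly rotating this constraint produces a motion without dissipation, as in the quantum Zeno effect \cite{MS}. The generators of these motions include the operator of internal waves, which are known to focus in a wedge \cite{Wu}. That commutators of projected generators give many more motions is an idea from quantum control \cite{Bu}. We use it to move a fixed fraction of the energy to an arbitrarily small scale. The main difficulty is to repeat this step infinitely often with a fixed ellipticity ratio. For that purpose we build a compact filter from scalar heat semigroups, forming linear combinations by means of auxiliary components as in \cite{CW}.

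For single equations we use short bursts of horizontal diffusion above a boundary with two levels. After a burst, the flux on the upper level behaves like $t^{-1/2}$, which is not square integrable. In this way a fixed boundary imitates a jumping one, and the half-derivative obstruction known for time-varying domains \cite{KW,LM} appears in a cylinder.

Section 2 states the results. Section 3 constructs the controls and the filter, and Section 4 proves the theorems on systems. Section 5 studies periodic single equations, and Section 6 proves the last theorem.

We use the following notation.
\begin{itemize}
\item $N$ and $c$ are positive constants that may change from line to line, and $\ii=\sqrt{-1}$.
\item $e_j$ are the coordinate vectors and $E_{ij}$ are the matrix units.
\item $K=(0,\infty)^k$, $B_r=\{|x|<r\}$ and $Q_r=(-r^2,0)\times(K\cap B_r)$.
\item $H^1_0$ is the closure of $C_0^\infty$ in the Sobolev space $W^1_2$. Summation is understood in $A^{ij}D_{ij}$.
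\end{itemize}

\section{The description of main results}

We call the coefficients \emph{admissible} if $(A^{ij})^*=A^{ji}$ and, for some $\delta>0$,
\[
\delta\sum_i|\xi_i|^2\le\sum_{i,j}A^{ij}(t)\xi_j\cdot\bar\xi_i\le\delta^{-1}\sum_i|\xi_i|^2
\qquad\text{for all }t\in\bR,\ \xi_1,\dots,\xi_d\in\bC^{d_1}.
\]
This is stronger than the Legendre--Hadamard condition of \cite{KKL}. Separating real and imaginary parts turns a complex admissible system into a real admissible system of twice the size.

For $f\in C_0^\infty(\bR\times\cO)$, \emph{the solution} of \eqref{sys} is the unique weak solution in $C(\bR;L_2)\cap L_{2,\rm loc}(\bR;H^1_0)$ that vanishes for large negative $t$. We say that \eqref{est} \emph{holds} if it is true for all such $f$ with a constant independent of $f$. The constant may depend on the system in any way.

\begin{theorem}[Weighted estimates on a cube]\label{thm1}
Let $\cO=(0,1)^d$ and let $p,\theta$ satisfy \eqref{range}. If $d\ge3$, then \eqref{est} holds for all real admissible systems if and only if $p=2$ and $\theta=d$. If $d=2$, it can hold for all such systems only if $\theta=2p-2$.
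\end{theorem}

Theorem \ref{thm1} follows from the next result. For comparison, the energy inequality gives $\int_{Q_r}|u|^2\le Nr^2$ for every solution.

\begin{theorem}[Concentration at a corner]\label{thm2}
For each $k\ge2$ there is $d_1=d_1(k)$ with the following property. For every $\ve\in(0,1)$ there are a real admissible system of $d_1$ equations on $K=(0,\infty)^k$ and $f\in C_0^\infty((-2,-1)\times K)$ whose solution satisfies
\begin{equation}\label{conc}
\int_{Q_r}|u|^2\,dx\,dt\ge r^{2+\ve}\qquad\text{for all small }r>0.
\end{equation}
The coefficients are piecewise constant on $(-\infty,0)$. For some $h\in(0,1)$ and some orthogonal matrix $M$ they satisfy
\begin{equation}\label{selfsim}
A^{ij}(h^2t)=M^{-1}A^{ij}(t)M,\qquad t\in\bR.
\end{equation}
\end{theorem}

By H\"older's inequality, $u\notin L_q(Q_1)$ for $q>(2k+4)/(k-\ve)$. In particular $u$ is unbounded, and the exponent $2+4/k$ given by the energy inequality cannot be improved uniformly in the system.

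We turn to the single equation
\begin{equation}\label{scalar}
u_t=\sum_{i=1}^{d-1}a_i(t)D_{ii}u+D_{dd}u+f.
\end{equation}
Its parabolic measure with pole $(t_0,x_0)$ is the measure on $\bR\times\partial\cO$ that represents $u(t_0,x_0)$ in terms of the lateral boundary values when $f=0$. Solvability of the $L_p$ Dirichlet problem requires this measure to have a density in $L_{p/(p-1)}$.

\begin{theorem}[Single equations]\label{thm3}
There is an absolute constant $N_0$ with the following property. Let $p\in[2,\infty)$ and $q=p/(p-1)$. Assume that $p=2$ and $d\ge2$, or that $d\ge e^{N_0p}$. Then there are a bounded Lipschitz domain $\cO\subset\bR^d$, measurable functions $a_i(t)$ taking finitely many positive values, and $\gamma>0$ such that:
\begin{enumerate}
\item[(i)] for every $x_0\in\cO$, the parabolic measure of \eqref{scalar} with pole $(2,x_0)$ has no density in $L_q$, so the $L_p$ Dirichlet problem is not solvable;
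\item[(ii)] estimate \eqref{est} fails for $d-1+p-\gamma<\theta<d-1+p$;
\item[(iii)] for the coefficients $a_i(-t)$, estimate \eqref{est} with $q$ in place of $p$ fails for $d-1<\theta<d-1+\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm1} is local, and admissibility is invariant under linear changes of $x$. The theorem therefore holds on any bounded Lipschitz domain that coincides near some point with a linear image of the cube near a vertex. This includes all convex polygons and all simple polytopes.
\end{remark}

\begin{remark}
We do not decide what happens on the segment $\theta=2p-2$, $p\ne2$, when $d=2$. Nor do we decide whether, in a fixed dimension, one finite $p$ makes the Dirichlet problem solvable for all equations \eqref{scalar} on all Lipschitz cylinders.
\end{remark}

\section{Systems with piecewise constant coefficients}

Fix $k\ge2$. An operator $L=A^{ij}D_{ij}$ with constant admissible $\nu\times\nu$ coefficients is regarded as a self-adjoint operator in $L_2(K;\bC^\nu)$ with form domain $H^1_0$. Let $\fS_\nu$ be the set of contractions
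\begin{equation}\label{word}
G=Me^{L_l}\cdots e^{L_1},\qquad l\ge1,
\end{equation}
where the $L_j$ are such operators and $M$ is a constant unitary matrix. Define the unitary dilations
\[
S_hg(x)=h^{k/2}g(hx).
\]
Since $e^LM=Me^{M^*LM}$ and $e^LS_h=S_he^{h^2L}$, the set $\fS_\nu$ is closed under products, adjoints and conjugation by $S_h$. Writing $e^L=e^{L/2}e^{L/2}$ to equalize lengths, we see that $\fS_\nu\oplus\fS_{\nu'}\subset\fS_{\nu+\nu'}$. The strong closure $\overline\fS_\nu$ is closed under products and contains the constant unitary matrices.

Let $V$ be the closure of $\{D\psi:\psi\in C_0^\infty(K)\}$ in $L_2(K;\bC^k)$, and let $P$ be the orthogonal projection onto $V$. Put $T_{ij}=PE_{ij}|_V$, so that
\[
(T_{ij}D\psi,D\varphi)=\int_KD_j\psi\,\overline{D_i\varphi}\,dx.
\]
Then $T_{ij}=T_{ji}=T_{ij}^*$ and $\sum_iT_{ii}=I$. Let $\cM$ be the von Neumann algebra on $V$ generated by the $T_{ij}$.

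\begin{lemma}\label{zeno}
For every unitary $U\in\cM$ there is $G\in\overline\fS_{3k}$ such that
\[
G(g,0,0)=(UPg,0,0)\qquad\text{for all }g\in L_2(K;\bC^k).
\]
\end{lemma}

\begin{proof}
1. We first show that $P\in\overline\fS_k$. Let $-L_n$ be the operator of the form
\[
q_n(g)=n^{-1}\|Dg\|_2^2+n\sum_{i<j}\|D_ig_j-D_jg_i\|_2^2,\qquad g\in H^1_0(K;\bC^k).
\]
If $g=D\psi$ with $\psi\in C_0^\infty(K)$, the spectral theorem gives $\|e^{L_n}g-g\|_2^2\le q_n(g)\to0$. Hence $e^{L_n}\to I$ strongly on $V$.

For any $g\in L_2$ we have $q_n(e^{2L_n}g)\le\|g\|_2^2$. Thus every weak limit point of $e^{2L_n}g$, extended by zero, is curl free in $\bR^k$. It equals $D\psi$, and we may take $\psi=0$ on the connected set $\bR^k\setminus\bar K$. Hardy's inequality lets us cut $\psi$ off at infinity, so $D\psi\in V$. Consequently $\|e^{L_n}g\|_2^2=(e^{2L_n}g,g)\to0$ if $g\perp V$. This proves that $e^{L_n}\to P$ strongly. Likewise $\mathbf P=P\oplus P\oplus P\in\overline\fS_{3k}$.

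2. Let $\fg$ be the set of bounded skew-adjoint operators $X$ on $V^3=V\otimes\bC^3$ such that $e^{tX}\mathbf P\in\overline\fS_{3k}$ for all real $t$. By the product formulas for $e^{X+Y}$ and $e^{[X,Y]}$, it is a real Lie algebra. It is closed under bounded strong limits. If $B$ is a constant skew-Hermitian $3k\times3k$ matrix, then
\[
(\mathbf Pe^{tB/n}\mathbf P)^n\longrightarrow e^{t\mathbf PB\mathbf P}\mathbf P
\]
in norm. Hence $\mathbf PB|_{V^3}\in\fg$.

3. For a bounded operator $T$ on $V$ and distinct $a,b\in\{1,2,3\}$, put
\[
X_{ab}(T)=T\otimes E_{ab}-T^*\otimes E_{ba}.
\]
Let $\mathcal A$ consist of those $T$ for which $X_{ab}(zT)\in\fg$ for all $a\ne b$ and all $z\in\bC$. This is a complex vector space closed under adjoints. It contains every $T_{ij}$ by step 2. It is an algebra, because
\[
[X_{ab}(T),X_{bc}(T')]=X_{ac}(TT')
\]
for distinct $a,b,c$. It is also closed under bounded strong-$*$ limits. Kaplansky's density theorem gives $\cM\subset\mathcal A$.

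Finally, $\exp(\frac\pi2X_{21}(U))\mathbf P$ maps $(g,0,0)$ to $(0,UPg,0)$. We compose it with a permutation matrix.
\end{proof}

To describe $\cM$ we use the sine transform
\[
\hat\psi(\xi)=(2/\pi)^{k/2}\int_K\psi(x)\prod_j\sin(x_j\xi_j)\,dx,\qquad\xi\in K.
\]
With $\xi_j=e^{s_j}$, the map $D\psi\mapsto(\xi_1\cdots\xi_k)^{1/2}|\xi|\hat\psi(\xi)$ identifies $V$ unitarily with $L_2(\bR^k,ds)$. Set
\[
\omega_j=\xi_j/|\xi|,\qquad\Sigma_j=-\ii\,\partial/\partial s_j,\qquad
\Sigma=\sum_j\Sigma_j,\qquad b(\sigma)=\tanh(\pi\sigma/2).
\]

\begin{lemma}\label{mellin}
Under this identification $S_{e^{-t}}=e^{\ii t\Sigma}$, and
\begin{equation}\label{Tij}
T_{ii}=\omega_i^2,\qquad
T_{ij}=\sqrt{\omega_i\omega_j}\;b(\Sigma_i)b(\Sigma_j)\sqrt{\omega_i\omega_j}\quad(i\ne j).
\end{equation}
Moreover, $e^{-\ii t|\Sigma|}\in\cM$ for all $t\in\bR$.
\end{lemma}

\begin{proof}
1. The formulas for $S_{e^{-t}}$ and $T_{ii}$ follow from a change of variables and Plancherel's theorem. For $\psi\in C_0^\infty(0,\infty)$, the sine transform of $\psi'$ is
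\[
\frac2\pi\,\mathrm{p.v.}\int_0^\infty\frac{\xi\eta}{\xi^2-\eta^2}\,\hat\psi(\eta)\,d\eta.
\]
In terms of the function $s\mapsto\xi^{1/2}\hat\psi(\xi)$, differentiation is therefore $\xi^{1/2}H\xi^{1/2}$, where $H$ is convolution with $\mathrm{p.v.}(\pi\sinh s)^{-1}$. The Fourier multiplier of $H$ is $-\ii b(\sigma)$. Applying this in the $i$th and $j$th variables proves \eqref{Tij} on tensor products, and hence on $V$.

2. Since $\omega_j^2\in\cM$, every bounded Borel function of $\omega$ belongs to $\cM$. Multiply $T_{12}$ on both sides by $(\omega_1\omega_2)^{-1/2}1_{\omega_1\omega_2>1/n}$ and let $n\to\infty$. This gives $b(\Sigma_1)b(\Sigma_2)\in\cM$. If $a\in\bR^k$ and $\sum a_j=0$, then $e^{\ii a\cdot s}=\prod\omega_j^{\ii a_j}\in\cM$. Conjugating by this operator, we obtain
\[
b(\Sigma_1+a_1)b(\Sigma_2+a_2)\in\cM.
\]

If $k\ge3$, take $a_1=0$ and let $a_2\to\infty$ to get $b(\Sigma_1)\in\cM$. The same holds for each $b(\Sigma_j)$. As $b$ is injective, $\cM$ contains all bounded Borel functions of $(\Sigma_1,\dots,\Sigma_k)$.

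If $k=2$, observe that $b(\sigma_1+a)b(\sigma_2-a)>0$ exactly when $a$ lies strictly between $-\sigma_1$ and $\sigma_2$. Hence
\[
g_n(\sigma_1,\sigma_2):=\int_{-n}^n1_{(0,\infty)}\big(b(\sigma_1+a)b(\sigma_2-a)\big)\,da\longrightarrow|\sigma_1+\sigma_2|.
\]
The operators $\exp(-\ii tg_n(\Sigma_1,\Sigma_2))$ belong to $\cM$ and converge strongly to $e^{-\ii t|\Sigma|}$.
\end{proof}

Below, $\pi_1$ is the projection of a vector-valued function onto its first scalar component.

\begin{proposition}[Transport to small scales]\label{transport}
There are $h_j\to0$, $G_j\in\fS_{3k}$ and an orthogonal projection $\Pi$ on $L_2(K;\bC^{3k})$ such that $\Pi\pi_1\ne0$ and $S_{h_j}G_j\pi_1\to\Pi\pi_1$ in the weak operator topology.
\end{proposition}

\begin{proof}
The spectrum of $\Sigma$ is absolutely continuous. By the Riemann--Lebesgue lemma, as $t\to\infty$,
\[
S_{e^{-t}}e^{-\ii t|\Sigma|}=e^{\ii t(\Sigma-|\Sigma|)}\longrightarrow1_{(0,\infty)}(\Sigma)\ne0
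\]
weakly on $V$. Put $\Pi=(1_{(0,\infty)}(\Sigma)P)\oplus0\oplus0$. Lemmas \ref{zeno} and \ref{mellin} and a diagonal argument give the required sequence. The first component of a nonzero element of $V$ is nonzero, so $\pi_1\Pi\ne0$.
\end{proof}

We next construct the filter. For a real positive definite $k\times k$ matrix $a$, let $P_a=\exp(a^{ij}D_{ij})$ be the scalar Dirichlet semigroup in $K$ at time $1$. Let $\cP$ be the $*$-algebra of finite linear combinations of nonempty products of these operators.

\begin{lemma}[A localized filter]\label{filter}
Let $Y$ be a nonzero bounded operator from $L_2(K)$ to a Hilbert space. There is $F\in\cP$ with $YF\ne0$ whose kernel satisfies
\begin{equation}\label{gauss}
|F(x,y)|\le Ne^{-c(|x|^2+|y|^2)}.
\end{equation}
\end{lemma}

\begin{proof}
1. Fix $i\ne j$ and let $a=I+\frac12(E_{ij}+E_{ji})$. Suppose that a bounded sine multiplier $\mu(\xi)$ commutes with $P_a$. The form of the generator of $P_a$ is $((I+T_{ij})D\psi,D\varphi)$, so $\mu$ commutes with $T_{ij}$. By \eqref{Tij} it commutes with $b(\Sigma_i)b(\Sigma_j)$. The kernel of this operator in the variables $(s_i,s_j)$ is a nonzero multiple of
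\[
\big(\sinh(s_i-s_i')\sinh(s_j-s_j')\big)^{-1},
\]
which vanishes nowhere. Hence $\mu$ is independent of $\xi_i$ and $\xi_j$.

The operators $P_a$ with diagonal $a$ generate the maximal abelian algebra of all bounded sine multipliers. It follows that the commutant of $\cP$ is trivial, so $\cP$ is strongly dense in the bounded operators. In particular, for nonzero bounded $Y,Z$ there is $X\in\cP$ with $YXZ\ne0$.

2. For each $i$ choose $j\ne i$, take $a$ as in step 1, and put
\[
Z_i=P_{a+E_{ii}}P_I-P_aP_{I+E_{ii}}=\big(P_{a+E_{ii}}-P_ae^{-\xi_i^2}\big)P_I.
\]
If $Z_i=0$, then $P_ae^{-\xi_i^2}$ is self-adjoint, so $P_a$ commutes with $e^{-\xi_i^2}$. This contradicts step 1. Thus $Z_i\ne0$.

Drop the condition $x_i>0$ from the definition of $K$. On the resulting domain the expression defining $Z_i$ vanishes, by the Fourier transform in $x_i$. The kernels of the two products in $Z_i$ are transition densities of killed Gaussian processes. Passing to the larger domain changes them only by the contribution of paths that reach $\{x_i=0\}$. The Gaussian bound for the density and the Gaussian tail bound for the maximum of a bridge therefore give
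\[
|Z_i(x,y)|\le Ne^{-c|x-y|^2-cx_i^2}.
\]

3. By step 1 we can successively choose $X_1,\dots,X_k\in\cP$ so that $F=X_1Z_1\cdots X_kZ_k$ satisfies $YF\ne0$. Each $X_i$ has a kernel bounded by $Ne^{-c|x-y|^2}$. Composing the kernels gives $|F(x,y)|\le Ne^{-c|x-y|^2-c|x|^2}$, which implies \eqref{gauss}.
\end{proof}

The iteration will take place in a weighted space. Put $w=(1+|x|^2)^{-1/4}$, and let $\mathbb X$ be the space of functions on $K$ with finite norm $\|g\|_{\mathbb X}=\|wg\|_2$. Let $\mathbb X^1$ consist of those $g\in\mathbb X$ that have zero trace and $Dg\in\mathbb X$.

\begin{lemma}\label{weighted}
Let $0<h\le1\le R$, and let $G$ be as in \eqref{word}.
\begin{enumerate}
\item[(i)] $\|S_h\|_{\mathbb X\to\mathbb X}\le1$ and $\|S_h\|_{\mathbb X^1\to\mathbb X}\le N(k)h^{1/2}$.
\item[(ii)] $\|e^{R^2\Delta}g\|_{\mathbb X}+R\|De^{R^2\Delta}g\|_{\mathbb X}\le N(k)\|g\|_{\mathbb X}$.
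\item[(iii)] $G$ is bounded on $\mathbb X$ and compact from $L_2$ to $\mathbb X$. For $g\in\mathbb X^1$,
\[
\|(G-M)g\|_{\mathbb X}\le N(G)\|Dg\|_{\mathbb X}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|S_hg\|_{\mathbb X}^2=\int|g|^2w^2(x/h)\,dx$ and $w^2(x/h)\le\min\{w^2(x),h/|x|\}$. Sobolev's inequality near the origin now gives (i).

After odd reflection, $|e^{R^2\Delta}g|+R|De^{R^2\Delta}g|$ is dominated by the maximal function of $g$. Since $w^2\in A_2(\bR^k)$, (ii) follows.

Since $|Dw|\le w$, testing the equation with $w^2u$ shows that each $e^L$ is bounded on $\mathbb X$. Apply the same estimate to $v=e^{tL}g-g$, which solves $v_t=Lv+D_i(A^{ij}D_jg)$ with $v(0)=0$. It gives $\|e^Lg-g\|_{\mathbb X}\le N\|Dg\|_{\mathbb X}$. We then use
\[
G-M=M\sum_je^{L_l}\cdots e^{L_{j+1}}(e^{L_j}-I).
\]
Finally, $G$ maps $L_2$ into $H^1_0$, which embeds compactly in $\mathbb X$.
\end{proof}

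\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to construct a complex admissible system, with $M$ unitary.

1. \emph{Realizing the filter.} Take $h_j,G_j,\Pi$ from Proposition \ref{transport}. Take $F$ from Lemma \ref{filter} with $Yg=\Pi(ge_1)$. After multiplying $F$ by a constant, we may write
\[
F=m^{-1/2}\sum_{l=1}^mc_lF_l,\qquad m\ge2,\qquad\sum|c_l|^2=1,
\]
where each $F_l$ is a product of operators $P_a$. We work in
\[
\bC^\nu=\bC^{m-1}\oplus\bC^{3k},
\]
so that $e_m$ is the first coordinate vector of the second summand. The number $\nu$ depends only on $k$.

Let $M_1,M_2$ be unitary $m\times m$ matrices such that the first column of $M_1$ is $m^{-1/2}(1,\dots,1)$ and the last row of $M_2$ is $(c_1,\dots,c_m)$. Let $C\in\fS_\nu$ act as $M_2\operatorname{diag}(F_1,\dots,F_m)M_1$ on the first $m$ components and as $e^\Delta$ on the others. Put
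\[
\Lambda_R=\operatorname{diag}(e^\Delta,e^{R^2\Delta},\dots,e^{R^2\Delta}),\qquad E=C\Lambda_1.
\]
For scalar $g$, the part of $E(ge_1)$ in the second summand is $(Fe^\Delta g)e_m$.

2. \emph{One cycle.} Define
\[
\cT_{j,R}=E^*S_{h_j}(e^\Delta\oplus G_j)C\Lambda_R,\qquad
\cT_\infty=E^*(0\oplus\Pi)E\pi_1,
\]
where $E^*\in\fS_\nu$ is the $L_2$-adjoint. In this step operator norms are taken in $\mathbb X$.

By Lemma \ref{weighted}(i),(ii), the contribution to $\cT_{j,R}\pi_1$ of the block $e^\Delta\oplus0$ has norm at most $Nh_j^{1/2}$. By \eqref{gauss}, $Fe^\Delta:\mathbb X\to L_2$ is compact. So is $E^*:L_2\to\mathbb X$. Multiplication on both sides by compact operators turns bounded weak operator convergence into norm convergence. Hence Proposition \ref{transport} gives
\[
\|\cT_{j,R}\pi_1-\cT_\infty\|\to0\qquad(j\to\infty).
\]
The left side does not depend on $R$.

On the remaining components $\Lambda_R=e^{R^2\Delta}$. By Lemma \ref{weighted}(ii),(iii), we may there replace $(e^\Delta\oplus G_j)C$ by its constant unitary factor, with an error at most $N_j/R$. Parts (i) and (ii) then yield
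\[
\|\cT_{j,R}(I-\pi_1)\|\le Nh_j^{1/2}+N_j/R,
\]
with $N$ independent of $j$ and $R\ge1$. Thus $\cT_{j,R_j}\to\cT_\infty$ in norm for a suitable sequence $R_j$.

The operator $\pi_1E^*(0\oplus\Pi)E\pi_1$ on $L_2$ is compact and nonnegative. It is nonzero by the choice of $F$, since $e^\Delta$ has dense range. It therefore has an eigenvector $g$ with eigenvalue $\zeta_0>0$. Then $\cT_\infty g$ is an eigenvector, with the same eigenvalue, of the compact operator $\cT_\infty$ on $\mathbb X$. By continuity of Riesz projections, $\cT_{j,R_j}$ has isolated eigenvalues $\zeta_j\to\zeta_0$ of finite multiplicity.

Fix $\eta\in(0,1/2)$ with $\eta/(1-2\eta)<\ve$. Because $h_j\to0$, we can fix $j$ such that $h=h_j<1$, $\zeta=\zeta_j$ and $\cT=\cT_{j,R_j}$ satisfy
\begin{equation}\label{eig}
|\zeta|^2\ge h^\eta,\qquad\ell\circ\cT=\zeta\ell\quad\text{for some }0\ne\ell\in\mathbb X^*.
\end{equation}

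3. \emph{The coefficients.} Moving $S_h$ to the left, we write $\cT=S_hMe^{L_l}\cdots e^{L_1}$. Divide $[-1,-h^2)$ into $l$ equal intervals. On the $n$th of them let $A^{ij}(t)$ be the coefficients of $l(1-h^2)^{-1}L_n$. Extend them to all $t<0$ by \eqref{selfsim}, and put $A^{ij}=\delta_{ij}I$ for $t\ge0$. The system is admissible, since its coefficients take finitely many values up to unitary conjugation.

If $f$ is supported in $\{t<-1\}$, then scaling and induction give
\[
M^nS_{h^n}u(-h^{2n})=\cT^nu(-1),\qquad n\ge0.
\]
Choose $g\in C_0^\infty(K)$ with $\ell(g)\ne0$. Let $f=\chi(t)g$, where $\chi\ge0$ has integral $1$ and is supported in a short interval just to the left of $-1$. Then $u(-1)$ is close to $g$ in $L_2$, so $\ell(u(-1))\ne0$. With $r=h^n$, \eqref{eig} implies
\[
\int_K|u(-r^2,x)|^2\,(1+|x/r|^2)^{-1/2}\,dx\ge cr^\eta.
\]

4. \emph{Concentration.} Put $s=r^{1-2\eta}$. Since $\|u(t)\|_2$ is bounded, the region $|x|\ge s$ contributes at most $Nr^{2\eta}$ to the last integral. For large $n$, the local energy inequality therefore gives
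\[
cr^\eta\le\int_{K\cap B_s}|u(-r^2,x)|^2\,dx\le Ns^{-2}\int_{Q_{2s}}|u|^2\,dx\,dt.
\]
Here $r^\eta=s^{\eta/(1-2\eta)}$, and $s$ runs through a geometric sequence. This proves \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
1. For $(p,\theta)=(2,d)$, Hardy's inequality and the energy inequality give
\[
\|\rho^{-1}u\|_{2,d}^2\le N\|Du\|_{2,d}^2\le N\|\rho f\|_{2,d}\|\rho^{-1}u\|_{2,d},
\]
which is \eqref{est}.

2. Conversely, assume that \eqref{est} holds for all real admissible systems. Let $2\le k\le d$ and write $x=(x',x'')\in\bR^k\times\bR^{d-k}$. Take the system and the functions $f,u$ of Theorem \ref{thm2}, and add $\Delta_{x''}$ to the system.

Dilate the cube by $h^{-n}$ about the point $x'=0$, $x''=(\frac12,\dots,\frac12)$. By \eqref{selfsim} and scaling, \eqref{est} holds on all the dilated cubes with the same coefficients and the same constant. These cubes increase to $K\times\bR^{d-k}$, and the solutions with fixed data converge weakly by the energy inequality. By lower semicontinuity, \eqref{est} holds on $K\times\bR^{d-k}$.

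Let $\Gamma$ be the heat kernel of $\bR^{d-k}$, with $\Gamma=1$ if $k=d$. Apply the estimate to cutoffs of $f(t,x')\Gamma(t+3,x'')$. The solutions converge to $u(t,x')\Gamma(t+3,x'')$, so
\[
\int_{Q_1}|u|^p\rho^{\theta-d-p}\,dx'\,dt<\infty.
\]
As $\theta-d-p<0$ and $\rho\le r$ on $Q_r$, the functions $u_r(t,x')=r^{k/2}u(r^2t,rx')$ satisfy
\[
\|u_r\|_{L_p(Q_1)}^p\le Nr^{(k+2)(p/2-1)+d-\theta}.
\]

On the other hand, the $u_r$ are bounded in $L_{2+4/k}(Q_1)$ by the energy and Sobolev inequalities, and $\|u_r\|_{L_2(Q_1)}\ge r^{\ve/2}$ for small $r$. Interpolation between $L_1$ and $L_{2+4/k}$ gives $\|u_r\|_{L_1(Q_1)}\ge cr^{N(k)\ve}$. Letting $r\to0$ and then $\ve\to0$, we conclude that
\begin{equation}\label{line}
\frac{\theta-d}p\ge(k+2)\Big(\frac12-\frac1p\Big).
\end{equation}

3. By duality, \eqref{est} for $A^{ij}(t)$ and $(p,\theta)$ is equivalent to \eqref{est} for $A^{ij}(-t)$ and $(p',\theta')$, where
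\[
\frac1p+\frac1{p'}=1,\qquad\frac{\theta'-d}{p'}=-\frac{\theta-d}p.
\]
The pair $(p',\theta')$ also satisfies \eqref{range}. Applying step 2 to it reverses \eqref{line}, so \eqref{line} is an equality. If $d=k=2$, this says $\theta=2p-2$. If $d\ge3$, the equalities for $k=2$ and $k=3$ force $p=2$ and $\theta=d$.
\end{proof}

\section{Single equations with periodic coefficients}

In the rest of the paper $q\in(1,2]$ is fixed, $n=d-1$, $x=(y,z)\in\bR^n\times\bR$, and $\bT=\bR/\bZ$.

For $\Lambda\ge1$, a \emph{$\Lambda$-cell} is a pair $\cC=(\phi,a)$, where $\phi:\bT^n\to[0,\Lambda]$ is $\Lambda$-Lipschitz and $a:\bT\to[\Lambda^{-1},\Lambda]^n$ is measurable. A \emph{cell} is a $\Lambda$-cell for some $\Lambda$. Its \emph{mean} is $\int_\bT a\,dt$. Its \emph{profile} $U$ is the solution of
\begin{equation}\label{hom}
U_t=\sum_{i=1}^na_i(t)D_{ii}U+U_{zz}\qquad\text{in }\bR\times\{z>\phi(y)\}
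\end{equation}
that vanishes on the graph and for which $U-z$ is bounded. It is given by
\begin{equation}\label{prob}
U(t,y,z)=z-\mathbb E\,\phi(Y_\tau).
\end{equation}
Here $(Y_s,Z_s)_{s\ge0}$ is the diffusion with generator $\sum a_i(t-s)D_{ii}+D_{zz}$ started at $(y,z)$, and $\tau$ is its hitting time of the graph. Since $\tau<\infty$ almost surely, the maximum principle holds for bounded solutions. It follows that $U$ is unique, periodic in $(t,y)$ and nondecreasing in $z$, and that $0<U\le z$ above the graph.

We use the local comparison theorem of Fabes, Garofalo and Salsa \cite{FGS} in the following form. Put
\[
R_r=\{|t-t_0|<r^2,\ |y-y_0|<r,\ 0<z-\phi(y)<r\}.
\]
Let $v\ge0$ and $w>0$ solve \eqref{hom} in $R_{4r}$ and vanish continuously on the graph. Then, with $N=N(d,\Lambda)$,
\begin{equation}\label{bhp}
v\le N\,\frac{v(t_0+2r^2,y_0,\phi(y_0)+r)}{w(t_0-2r^2,y_0,\phi(y_0)+r)}\,w\qquad\text{in }R_{r/N}.
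\end{equation}

A \emph{marked cell} is a cell together with two nonempty open sets $I\subset\bT$ and $F\subset\bT^n$. We require that $I$ is a finite union of intervals with rational endpoints, that $a$ is constant on $I$, and that $\phi$ is locally constant on $F$. The value of $a$ on $I$ is the \emph{output} of the cell. Over $I\times F$ the profile is smooth up to the graph, and we define the flux and the \emph{gain} by
\[
\kappa(t,y)=U_z(t,y,\phi(y)),\qquad g_q(\cC)=\int_I\int_F\kappa^q\,dy\,dt.
\]
For any cell we also set
\[
J(\cC;h)=\int_\bT\int_{\bT^n}\big(h^{-1}U(t,y,\phi(y)+h)\big)^q\,dy\,dt.
\]

Let $\cC$ be marked, and let $\cC'=(\phi',a')$ be a cell whose mean is the output of $\cC$. Let $m\ge2$ be a common multiple of the denominators of the endpoints of $I$. We define $\cC*_m\cC'=(\phi_m,a_m)$ by
\begin{align*}
\phi_m(y)&=\phi(y)+\min\{m^{-1}\phi'(my),\operatorname{dist}(y,\bT^n\setminus F)\},\\
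a_m(t)&=a'(m^2t)1_I(t)+a(t)1_{\bT\setminus I}(t).
\end{align*}
This cell has the same mean as $\cC$, and
\[
\operatorname{Lip}\phi_m\le\max\{\operatorname{Lip}\phi,\operatorname{Lip}\phi',1\}.
\]
If $\cC'$ is marked by $I',F'$, we mark $\cC*_m\cC'$ by
\[
\{t\in I:m^2t\in I'\},\qquad
\{y\in F:my\in F',\ \operatorname{dist}(y,\bT^n\setminus F)>m^{-1}\max\phi'\}.
\]
Its output is then the output of $\cC'$.

\begin{lemma}[Gains multiply]\label{insert}
Let $\cC$ be a marked cell, $0<g<g_q(\cC)$ and $\Lambda\ge1$. There is $m$ such that, for every $\Lambda$-cell $\cC'$ whose mean is the output of $\cC$,
\begin{equation}\label{Jmult}
J(\cC*_m\cC';h/m)\ge g\,J(\cC';h),\qquad0<h\le1.
\end{equation}
If $\cC'$ is marked, then also $g_q(\cC*_m\cC')\ge g\,g_q(\cC')$.
\end{lemma}

\begin{proof}
Denote the profiles of $\cC$, $\cC'$ and $\cC*_m\cC'$ by $U$, $U'$ and $U_m$, each extended by zero below its graph.

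1. We claim that $U_m\to U$ locally uniformly, and uniformly in $\cC'$. Along any sequence of $\Lambda$-cells $\cC'$ we have $\phi_m\to\phi$ uniformly and $a_m\to a$ weakly-$*$. The $U_m$ are equicontinuous by the De Giorgi--Nash estimates up to the boundary, and $U_m-z$ is uniformly bounded for $z\ge0$. We may pass to the limit in the distributional form of \eqref{hom}, with all derivatives on the test function. Every limit point is therefore the profile $U$.

2. Choose a continuous $\kappa_1\ge0$, compactly supported in $I\times F$, such that $\kappa_1<\kappa$ on $\operatorname{supp}\kappa_1$ and $\iint\kappa_1^q>g$. Fix $(t_0,y_0)\in\operatorname{supp}\kappa_1$. Put $z_0=\phi(y_0)$, $\kappa_0=\kappa(t_0,y_0)$ and
\[
w(t,y,z)=m^{-1}U'(m^2t,my,m(z-z_0)).
\]
For small $r$ and large $m$, the functions $w$ and $U_m$ solve the same equation in the box $R_{4r}$ built on $\phi_m$, and both vanish on the graph. In this box $|w-(z-z_0)|\le\Lambda/m$. Step 1 and the smoothness of $U$ give there
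\[
|U_m-\kappa_0w|\le Nr^2+o(1)\qquad(m\to\infty).
\]

Let $v$ be the solution in $R_{4r}$ that equals $|U_m-\kappa_0w|$ on the parabolic boundary. The maximum principle and \eqref{bhp} yield
\[
|U_m-\kappa_0w|\le v\le N\,\frac{r^2+o(1)}{r-\Lambda/m}\,w\qquad\text{in }R_{r/N}.
\]
All bounds are uniform in $(t_0,y_0)$ and $\cC'$. Choose first $r$ small and then $m$ large. We obtain, for all $t,y$ and $0<h\le1$,
\begin{equation}\label{pointwise}
m\,U_m(t,y,\phi_m(y)+h/m)\ge\kappa_1(t,y)\,U'(m^2t,my,\phi'(my)+h).
\end{equation}

3. For large $m$, the lower Riemann sum of $\kappa_1^q$ on the grid with steps $m^{-2}$ in $t$ and $m^{-1}$ in $y$ exceeds $g$. Hence
\[
\iint\kappa_1^q(t,y)\Psi(m^2t,my)\,dy\,dt\ge g\iint\Psi\,dy\,dt
\]
for every periodic $\Psi\ge0$. Together with \eqref{pointwise} this gives \eqref{Jmult}. For the last assertion, divide \eqref{pointwise} by $h$ and let $h\to0$ on the marked set before integrating.
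\end{proof}

We now define the basic cell, for $n=1$. Let $\ve,\delta\in(0,1/2]$ and $\beta\in(0,1/8]$ be rational. Put
\[
F_+=(\beta,\tfrac12-\beta),\qquad F_-=(\tfrac12+\beta,1-\beta),\qquad
F=F_+\cup F_-,\qquad I=(0,1-\beta).
\]
Let $\phi=\ve$ on $F_+$ and $\phi=0$ on $F_-$, with $\phi$ affine on the two remaining arcs. Let $a=\delta$ on $I$. On the \emph{burst} $[1-\beta,1]$, let $a$ be the constant for which the mean is $1$. The output of this cell is $\delta$.

\begin{lemma}\label{basic}
There are absolute constants $c\in(0,1]$ and $N$ such that the flux of the basic cell satisfies
\begin{equation}\label{flux}
\kappa(t,y)\ge1+c\,\ve\,(t+\beta)^{-1/2}\qquad\text{on }I\times F_+.
\end{equation}
If $\beta=\ve^2$, $\delta=\ve^4$ and $\ve\le1/N$, then
\begin{equation}\label{gain}
g_q\ge1-N\ve^2+N^{-1}(q-1)\,\ve^2\log(1/\ve).
\end{equation}
\end{lemma}

\begin{proof}
1. Let $(t,y)\in I\times F_+$. By \eqref{prob},
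\[
U(t,y,\ve+h)\ge h+\ve\,\mathbb P(\phi(Y_\tau)=0).
\]
Put $T=t+\beta\le1$ and consider the following three events:
\begin{itemize}
\item $Z>\ve$ on $[0,T]$, and $Z_T\le\ve+1$;
\item $Z$ reaches $0$ during $[T,T+\frac12]$;
\item $Y\in[\frac58,\frac78]$ modulo $1$ throughout $[T,T+\frac12]$.
\end{itemize}
For small $h$, the first has probability at least $chT^{-1/2}$, by the reflection principle. Given the first, the second has probability at least $c$. The third is independent of $Z$ and has probability at least $c$. Indeed, $Y$ acquires variance at least $1$ during the burst $s\in[t,T]$, and its coefficient on $[T,T+\frac12]$ is $\delta\le1/2$. On the intersection of the three events $\phi(Y_\tau)=0$. Letting $h\to0$ proves \eqref{flux}.

2. We show that little flux is lost outside $I\times F$. Take $\zeta\in C^\infty(\bR)$ with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Take $\chi\in C_0^\infty(F)$ with
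\[
0\le\chi\le1,\qquad\int_\bT(1-\chi)\,dy\le N\beta,\qquad\int_\bT|\chi''|\,dy\le N/\beta.
\]
Extend $U$ by zero, and put $\bar U(t,z)=\int_\bT U\,dy$ and $\mu(t)=\int_0^\infty\bar U\zeta\,dz$. Testing \eqref{hom} with $\chi(y)\zeta(z)$ over $I$ and using $0\le U\le z$ for $z\ge0$, we get
\[
\int_I\int_F\chi\kappa\,dy\,dt
\ge\int_0^1\!\int_0^\infty\bar U\zeta''\,dz\,dt+\mu(1)-\mu(1-\beta)-N(\beta+\delta/\beta).
\]

For $z>\ve$ we have $\bar U_t=\bar U_{zz}$. By periodicity, $\int_0^1\bar U\,dt=z+\mathrm{const}$ there, so the double integral on the right equals $1$.

Next put $\zeta_1(z)=\zeta(z)(1-\zeta(z/\ve))$. Then
\[
\Big|\mu(t)-\int\bar U\zeta_1\,dz\Big|\le2\ve^2,\qquad
\Big|\frac d{dt}\int\bar U\zeta_1\,dz\Big|\le\int z|\zeta_1''|\,dz\le N.
\]
Thus $|\mu(1)-\mu(1-\beta)|\le N(\ve^2+\beta)$. For $\beta=\ve^2$ and $\delta=\ve^4$ we conclude that
\begin{equation}\label{mass}
\int_I\int_F\chi\kappa\,dy\,dt\ge1-N\ve^2.
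\end{equation}

3. For $\kappa\ge0$ and $1<q\le2$, Taylor's formula gives
\[
\kappa^q\ge1-q+q\kappa+\tfrac{q-1}4\min\{(\kappa-1)_+,1\}^2.
\]
Multiply by $\chi$ and integrate over $I\times F$. For small $\ve$ we have $\int_{F_+}\chi\ge1/4$. Also $c\ve(t+\beta)^{-1/2}\le1$ and $\int_I(t+\beta)^{-1}dt=2\log(1/\ve)$. Hence \eqref{flux} and \eqref{mass} give \eqref{gain}.
\end{proof}

\begin{proposition}\label{loop}
Under the assumptions of Theorem \ref{thm3}, there are a cell $\cC^*$ whose coefficient takes finitely many values, and $\gamma>0$, such that
\begin{equation}\label{growth}
J(\cC^*;h)\ge ch^{-\gamma},\qquad0<h\le1.
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathbf1=(1,\dots,1)\in\bR^n$. We first construct a marked cell with mean $\mathbf1$, output $\mathbf1$, $|I|<1$ and gain greater than $1$.

1. For rational $\delta\in(0,1/2]$, define the \emph{restoring cell} by $\phi=0$, $F=\bT^n$, $I=(0,\delta/2)$, and
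\[
a=\mathbf1\ \text{ on }I,\qquad a=\tfrac\delta{2-\delta}\mathbf1\ \text{ off }I.
\]
Its profile is $z$. It has mean $\delta\mathbf1$, output $\mathbf1$ and gain $\delta/2$.

2. Let $q=2$ and $n=1$. By \eqref{flux}, the basic cell with $\ve=\delta=1/2$ has gain at least $c\log(1/\beta)$. This exceeds $5$ for small $\beta$. Inserting the restoring cell into it by Lemma \ref{insert} gives gain at least $5/4$. For $n>1$ we add variables on which $\phi$ does not depend, with $a_i=1$.

3. Let $d\ge e^{N_0p}$. Since $1/(q-1)<p$, \eqref{gain} provides an integer $l$ with $18\le l\le e^{Np}$ such that the basic cell with $\ve=l^{-1}$, $\beta=l^{-2}$, $\delta=l^{-4}$ has gain greater than $1+l^{-2}$. We choose $N_0$ so that $n\ge l^3$.

For $1\le i\le n$, let $\cC_i$ be this basic cell in the variable $y_i$. Its other coefficients are the constants $a_j=\delta$ for $j<i$ and $a_j=1$ for $j>i$. The output of $\cC_i$ is the mean of $\cC_{i+1}$, and the output of $\cC_n$ is $\delta\mathbf1$. Insert the restoring cell into $\cC_n$, the result into $\cC_{n-1}$, and so on. By Lemma \ref{insert}, the final cell has mean and output $\mathbf1$, and its gain is at least
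\[
(1+l^{-2})^n\,\delta/2\ge2^{l-1}l^{-4}>1.
\]

4. Let $\cC$ be the cell of step 2 or step 3, and fix $1<g<g_q(\cC)$. Choose $\Lambda\ge2$ such that $\cC$ is a $(\Lambda/2)$-cell, and take $m$ from Lemma \ref{insert}. The map $\cC'\mapsto\cC*_m\cC'$ preserves the set of $\Lambda$-cells with mean $\mathbf1$. It is a contraction in $C(\bT^n)\times L_1(\bT)$, with ratio $\max\{1/m,|I|\}$. Its iterates starting from $\cC$ converge to a fixed point $\cC^*$, whose coefficient takes only the values taken by that of $\cC$.

By \eqref{Jmult}, $J(\cC^*;m^{-j})\ge g^jJ(\cC^*;1)$. Since the profile is nondecreasing in $z$, \eqref{growth} follows with $\gamma=\log g/\log m$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $\cC^*=(\phi,a^*)$ be the $\Lambda$-cell of Proposition \ref{loop}, with profile $U$. We put
\[
\cO=\{(y,z):y\in(-2,2)^n,\ \phi(y)<z<\Lambda+1\},\qquad a(t)=a^*(-t).
\]
This is a bounded Lipschitz domain. For small $h_0$, set
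\[
W=\{0\le t\le1,\ y\in[0,1]^n,\ 0<z-\phi(y)<h_0\}.
\]
On $W$, the distance $\rho$ is comparable to $z-\phi(y)$. Let $v$ be any positive solution of the homogeneous equation with coefficients $a^*$ in $(-1,\infty)\times\cO$ that vanishes on the lateral boundary. By \eqref{bhp} and a finite covering,
\begin{equation}\label{lower}
v\ge cU\qquad\text{on }W.
\end{equation}

1. Take $0\le f\in C_0^\infty((-2,-1)\times\cO)$, $f\ne0$, and let $v$ be the solution of \eqref{scalar} with coefficients $a^*$. It is positive for $t>-1$ by the strong maximum principle. From \eqref{lower} and \eqref{growth},
\[
\|\rho^{-1}v\|_{q,\theta}^q\ge c\int_0^{h_0}J(\cC^*;h)\,h^{\theta-d}\,dh=\infty
\qquad\text{if }\theta\le d-1+\gamma.
\]
This proves (iii). The duality used in the proof of Theorem \ref{thm1} turns the interval in (iii) into $(d-1+p-\gamma p/q,\,d-1+p)$. Since $p\ge q$, this proves (ii).

2. Let $\omega$ be the parabolic measure for the coefficients $a$ with pole $(2,x_0)$, and let $\mathcal G(2,x_0;s,x)$ be the Green function. The function $v(t,x)=\mathcal G(2,x_0;-t,x)$ solves the equation with coefficients $a^*$ for $t>-2$, so it satisfies \eqref{lower}. Put
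\[
\Delta_h(t,y)=\{(s,y',\phi(y')):|s+t|<h^2,\ |y'-y|<h\}.
\]
The standard comparison between the Green function and parabolic measure (see \cite{FGS}) gives
\[
h^d\,v(t,y,\phi(y)+h)\le N\omega(\Delta_{2h}(t,y)).
\]
The surface measure of $\Delta_{2h}(t,y)$ is comparable to $h^{d+1}$.

Suppose that $\omega$ had a density $\psi\in L_q$. Then $h^{-1}U(t,y,\phi(y)+h)$ would be at most $N$ times the average of $\psi$ over $\Delta_{2h}(t,y)$. Jensen's inequality and Fubini's theorem would give $J(\cC^*;h)\le N\|\psi\|_q^q$ for all small $h$. This contradicts \eqref{growth} and proves (i). \qed

\end{document}
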